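\documentclass[notitlepage,11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\div{{\rm div}}
\def\mstar{{2_m^*}}
\def\Hm{\widetilde{H}^m(\Omega)}
\def\G{{\cal G}}
\def\K{{\cal K}}
\def\B{{\cal B}}
\def\Sm{{\cal S}_m}
\def\proof{\noindent{\textbf{Proof. }}}
\def\QED{\hfill {$\square$}\goodbreak \medskip}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}

\begin{document}

\title{Navier fractional Laplacians: a sharp comparison estimate\\
and the exact Brezis--Nirenberg threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate, with the best constant, the difference between the Navier and the Dirichlet
fractional quadratic forms of any positive order. We then determine all critical dimensions
for two Brezis--Nirenberg type equations with the Navier Laplacian. For the equation perturbed
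by a lower power of the Laplacian we find, in every critical dimension, the exact range of
parameters for which a positive solution exists in a ball. This gives a Sobolev inequality
with a sharp remainder term.

\medskip
\noindent{\footnotesize
\textbf{2020 Mathematics Subject Classification:} 47A63; 35A23; 35B33; 35R11.}
\end{abstract}

\section{Introduction}

Throughout the paper $\Omega\subset\R^n$ is a smooth bounded domain,
$d(x)={\rm dist}(x,\partial\Omega)$, and $A$ is the Dirichlet Laplacian in $\Omega$, with
eigenvalues $\lambda_j$ and orthonormal eigenfunctions $\varphi_j$. For $m\ge0$ the
``Navier'' fractional Laplacian is the spectral power $(-\Delta_\Omega)^m_N=A^m$. Its form
$$
Q^N_{m,\Omega}[u]=\sum\nolimits_j\lambda_j^m\,|(u,\varphi_j)|^2
$$
is defined on those $u\in L_2(\Omega)$ for which the series converges. The ``Dirichlet''
fractional Laplacian corresponds to the form
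$$
Q^D_{m,\Omega}[u]=\int\limits_{\R^n}|\xi|^{2m}|{\cal F}u(\xi)|^2\,d\xi,\qquad
u\in\Hm=\{u\in H^m(\R^n):\ {\rm supp}\,u\subset\overline\Omega\},
$$
where ${\cal F}$ is the unitary Fourier transform. The space $\Hm$ is continuously embedded
in ${\rm Dom}(Q^N_{m,\Omega})$, and ${\cal C}^\infty_0(\Omega)$ is dense in $\Hm$.

For integer $m$ the two forms agree on $\Hm$. For the other orders Musina and Nazarov
\cite{FL,FL2} showed that the quantity
$$
{\cal E}_m[u]:=(-1)^{\lfloor m\rfloor}\big(Q^N_{m,\Omega}[u]-Q^D_{m,\Omega}[u]\big)
$$
is positive for $u\ne0$; see also the survey \cite{Na}. Later they bounded it from above.

\begin{Proposition}\label{P:old} (\cite[Theorem 1]{FL3}).
Let $m>0$ be non-integer. If $u\in\Hm$ is supported in $B_r$, where $r<R$ and
$B_R\subset\Omega$, then
$$
{\cal E}_m[u]\le \frac{C(n,m)\,R^n}{(R-r)^{2n+2m}}\,\|u\|_1^2 .
$$
\end{Proposition}

Our first result needs no assumption on the support, removes the factor $R^n/(R-r)^n$, and
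has the best constant. Put $\nu=\frac n2-1$ and
$$
c_1=\frac{4\,|\sin\pi m|}{\pi(4\pi)^{n/2}\,\Gamma(\frac n2)}
\int\limits_0^\infty\kappa^{n+2m-1}\,\frac{K_\nu(\kappa)}{I_\nu(\kappa)}\,d\kappa,
\qquad
c_2=\frac{\Gamma(\frac n2+m)}{(4\pi)^{n/2}\,|\Gamma(-m)|}\,,
$$
where $I_\nu$ and $K_\nu$ are the modified Bessel functions.

\begin{Theorem}\label{T:main}
Let $m>0$ be non-integer. Then for every $u\in\Hm$
\begin{equation}\label{main}
0\le{\cal E}_m[u]\le c_1\bigg(\,\int\limits_\Omega\frac{|u(x)|}{d(x)^{\frac n2+m}}\,dx\bigg)^2.
\end{equation}
In particular, under the assumptions of Proposition \ref{P:old},
\begin{equation}\label{main'}
{\cal E}_m[u]\le\frac{c_1}{(R-r)^{n+2m}}\,\|u\|_1^2 .
\end{equation}
If $\Omega=B_R$, the constant in (\ref{main}) is the best possible, and for no $r\in(0,R)$
can $c_1$ in (\ref{main'}) be replaced by a number less than $c_2$.
\end{Theorem}

Theorem \ref{T:main} is proved in Section \ref{S:proof} by means of heat kernels. In Sections
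\ref{S:Poh}--\ref{S:crit} we use the same kernels to study the equations
\begin{gather}
\label{eq1}
(-\Delta_\Omega)^m_Nu=\lambda(-\Delta_\Omega)^s_Nu+|u|^{\mstar-2}u\quad\text{in }\Omega,\\
\label{eq2}
(-\Delta_\Omega)^m_Nu=\lambda|x|^{-2s}u+|u|^{\mstar-2}u\quad\text{in }\Omega,
\end{gather}
to which Proposition \ref{P:old} was applied in \cite{FL3}. Here $0\le s<m<\frac n2$,
$\mstar=\frac{2n}{n-2m}$, $\lambda>0$ and $0\in\Omega$. A {\em positive solution} is a
nonnegative nontrivial weak solution in ${\rm Dom}(Q^N_{m,\Omega})$. As in \cite{FL3}, the
dimension $n$ is called {\em critical} unless ground states exist for all small $\lambda>0$.
By \cite[Theorem 2]{FL3}, $n$ is not critical if $s\ge2m-\frac n2$ (for $m<1$, $s=0$ see also
\cite{BaCPS}). For $s<2m-\frac n2$, \cite[Theorem 4]{FL3} gives ground states above some
threshold, but does not decide whether this threshold is positive.

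The model case $n=3$, $m=1$, $s=0$ was settled by Brezis and Nirenberg \cite{BN}. They proved
that in the unit ball a positive solution exists if and only if
$\frac{\pi^2}4<\lambda<\pi^2$, deduced a Sobolev inequality with a sharp remainder, and
excluded positive solutions for small $\lambda$ in strictly star-shaped domains. For $m=2$,
$s=0$, $n=5,6,7$, nonexistence in a ball for small $\lambda$ and a Sobolev inequality with
remainder are in \cite{GGSq}; see also \cite{VdV}. For polyharmonic operators with Dirichlet
conditions we refer to \cite{PuSe,Gr,GG}. Druet \cite{Dr} characterized the existence of
ground states in the model case by the sign of a Robin function, and De Nitti and K\"onig
\cite{DK} extended this to the Dirichlet fractional Laplacian of order $m<1$.

We obtain the three results of \cite{BN} just quoted for equation (\ref{eq1}), for all real
$m$, $s$ with $s<2m-\frac n2$. To our knowledge, the exact range of $\lambda$ in a critical
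dimension was known only in the model case. The next statement is contained in Theorems
\ref{T:ball} and \ref{T:crit} below, combined with \cite[Theorem 2]{FL3}.

\begin{Theorem}\label{T:intro}
Let $0\le s<m<\frac n2$. For each of the equations (\ref{eq1}), (\ref{eq2}), the dimension
$n$ is critical if and only if $s<2m-\frac n2$. In this case equation (\ref{eq1}) in the unit
ball has a positive solution if and only if $\lambda_*<\lambda<\lambda_1^{m-s}$, where
$\lambda_*>0$ is the root of the explicit equation (\ref{threshold}).
\end{Theorem}

We use the following notation. Functions are real valued, $(\cdot,\cdot)$ is the $L_2$
pairing and $\|\cdot\|_r$ is the $L_r$ norm. Further, $B_R=\{|x|<R\}$, $\chi_E$ is the
indicator of a set $E$, and ${\bf n}$ is the exterior unit normal. The domain $\Omega$ is
{\em strictly star-shaped} if $z\cdot{\bf n}(z)>0$ on $\partial\Omega$. The letter $C$ denotes
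positive constants whose values do not matter.

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

Let $g_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$, let $p_t(x,y)$ be the kernel of $e^{-tA}$, and put
$$
q_t(x,y)=g_t(x-y)-p_t(x,y).
$$
We recall that $p_t$ is positive, increases with the domain, and satisfies
$p_t\le Ce^{-\lambda_1t}$ for $t\ge1$. For fixed $y\in\Omega$ the function $q$ solves the heat
equation with zero initial data and with boundary data $g_t(x-y)$, which vanish to infinite
order at $t=0$. Hence $q$ is smooth for $(x,y,t)\in\overline\Omega\times\Omega\times[0,\infty)$,
and by the maximum principle
\begin{equation}\label{q}
0\le q_t(x,y)\le\min\Big\{(4\pi t)^{-n/2},\
\sup_{0<\tau\le t}(4\pi\tau)^{-n/2}e^{-d(y)^2/4\tau}\Big\}.
\end{equation}
For $m<1$, comparisons of the two fractional Laplacians through semigroups and through operator
monotonicity are known, see \cite{SV} and \cite{FG}, respectively.
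\medskip

\noindent{\bf Proof of (\ref{main}) and (\ref{main'}).} Let $k=\lfloor m\rfloor$. For
$\mu\ge0$ we have
$$
\Gamma(-m)\,\mu^m=\int\limits_0^\infty
\Big(e^{-t\mu}-\sum_{j=0}^k\frac{(-t\mu)^j}{j!}\Big)\frac{dt}{t^{1+m}}\,,
$$
where the integrand has the constant sign $(-1)^{k+1}$. Take
$u\in{\cal C}^\infty_0(\Omega)$, integrate this identity against the spectral measures of $u$
for $A$ and for $-\Delta$ in $\R^n$, and subtract. The polynomial terms cancel, because
$Q^N_{j,\Omega}[u]=Q^D_{j,\Omega}[u]$ for integer $j$. We get
\begin{equation}\label{K}
{\cal E}_m[u]=\iint\limits_{\Omega\times\Omega}\K(x,y)u(x)u(y)\,dxdy,\qquad
\K(x,y)=\frac1{|\Gamma(-m)|}\int\limits_0^\infty\frac{q_t(x,y)}{t^{1+m}}\,dt .
\end{equation}
By (\ref{q}), $\K$ is nonnegative and continuous in $\Omega\times\Omega$. Since
$\Gamma(1+m)t^{-1-m}=\int_0^\infty\tau^me^{-\tau t}d\tau$, we also have
\begin{equation}\label{K2}
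\K(x,y)=\frac{|\sin\pi m|}{\pi}\int\limits_0^\infty\tau^m\,\widehat q_\tau(x,y)\,d\tau,
\qquad \widehat q_\tau=\int\limits_0^\infty e^{-\tau t}q_t\,dt .
\end{equation}
The quadratic form with kernel $\widehat q_\tau$ is
$((-\Delta+\tau)^{-1}u,u)-((A+\tau)^{-1}u,u)$. It is nonnegative, as its two terms are the
suprema of $2(u,v)-\|\nabla v\|_2^2-\tau\|v\|_2^2$ over $H^1(\R^n)$ and over $H^1_0(\Omega)$.
Thus $\K$ is a continuous positive semidefinite kernel, and therefore
\begin{equation}\label{CS}
\K(x,y)^2\le\K(x,x)\,\K(y,y).
\end{equation}

If $\Omega=B_1$, then $\widehat q_{\kappa^2}(\cdot,0)$ is the solution of
$\Delta v=\kappa^2v$ in $B_1$ with boundary value $(2\pi)^{-n/2}\kappa^\nu K_\nu(\kappa)$. It
is a multiple of $|x|^{-\nu}I_\nu(\kappa|x|)$, whence
$$
\widehat q_{\kappa^2}(0,0)=\frac{2\kappa^{n-2}}{(4\pi)^{n/2}\,\Gamma(\frac n2)}\cdot
\frac{K_\nu(\kappa)}{I_\nu(\kappa)}\,.
$$
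So (\ref{K2}) gives $\K(0,0)=c_1$, and by scaling $\K(0,0)=c_1R^{-n-2m}$ for $\Omega=B_R$.
A general $\Omega$ contains the ball of radius $d(x)$ centered at $x$, and $q_t$ decreases as
the domain grows. Hence
$$
\K(x,x)\le c_1\,d(x)^{-n-2m}.
$$
Together with (\ref{K}) and (\ref{CS}) this proves (\ref{main}) for
$u\in{\cal C}^\infty_0(\Omega)$. By mollification, (\ref{main}) holds for all $u\in\Hm$ with
compact support in $\Omega$.

For arbitrary $u\in\Hm$ take $\eta_i\in{\cal C}^\infty_0(\Omega)$ such that $0\le\eta_i\le1$,
$\eta_i=1$ where $d>1/i$, and $|\nabla^l\eta_i|\le C(l)d^{-l}$. By the Hardy inequality, the
multiplications by $\eta_i$ are uniformly bounded in $H^l_0(\Omega)$ for each integer $l$.
By interpolation \cite[4.3.2]{Tr} they are uniformly bounded in $\Hm$. By density of
${\cal C}^\infty_0(\Omega)$ we get $\eta_iu\to u$ in $\Hm$. As $|\eta_iu|\le|u|$, inequality
(\ref{main}) follows. It implies (\ref{main'}), because $d\ge R-r$ in $B_r$.
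\medskip

\noindent{\bf Sharpness.} Let $\Omega=B_R$. If $u$ runs through a smooth approximate identity
at a point $x$, then ${\cal E}_m[u]\to\K(x,x)$ by (\ref{K}). The choice $x=0$ shows that $c_1$
is optimal in (\ref{main}). Next, comparison with the half-space tangent at a boundary point
nearest to $x$ gives $q_t(x,x)\ge(4\pi t)^{-n/2}e^{-d(x)^2/t}$. Hence
$\K(x,x)\ge c_2\,d(x)^{-n-2m}$, and it remains to let $|x|\uparrow r$.
\QED

\section{A Pohozaev identity for Navier fractional Laplacians}\label{S:Poh}

From now on $0\le s<m<\frac n2$ and $s<2m-\frac n2$. We write
$$
\alpha=m-s,\qquad a_k=m+k\alpha,\qquad\Lambda_1=\lambda_1^{\alpha},\qquad
\sigma=\mstar-1,\qquad 2_*=\frac{2n}{n+2m}\,.
$$
Our assumptions mean that $a_0<\frac n2<a_1$. Testing (\ref{eq1}) with $\varphi_1$ shows that
it has no positive solution for $\lambda\ge\Lambda_1$. So in dealing with (\ref{eq1}) we assume
$0<\lambda<\Lambda_1$.

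{\em Ground states} of (\ref{eq1}) and (\ref{eq2}) are suitably normalized minimizers for
$$
{\cal S}^\Omega_\lambda=\inf_{u\ne0}
\frac{Q^N_{m,\Omega}[u]-\lambda Q^N_{s,\Omega}[u]}{\|u\|_\mstar^2}\,,\qquad
\widetilde{\cal S}^\Omega_\lambda=\inf_{u\ne0}
\frac{Q^N_{m,\Omega}[u]-\lambda\||x|^{-s}u\|_2^2}{\|u\|_\mstar^2}\,,
$$
where $u\in{\rm Dom}(Q^N_{m,\Omega})$. Let $\Sm$ be the best constant in the Sobolev inequality
$\|(-\Delta)^{m/2}u\|_2^2\ge\Sm\|u\|_\mstar^2$ in $\R^n$, and let $\Phi(x)=C|x|^{2m-n}$ be the
kernel of $(-\Delta)^{-m}$ in $\R^n$. We need two known facts.
\begin{description}
\item[(A)] Both infima are at most $\Sm$. If $0<{\cal S}^\Omega_\lambda<\Sm$, then
${\cal S}^\Omega_\lambda$ is attained. See \cite[Section 3]{FL3}, which relies on
\cite{MN-S} and \cite[Lemma 4.1]{MN-BN}.
\item[(B)] One has $(\Phi*f,f)\le\Sm^{-1}\|f\|_{2_*}^2$, with equality for
$F_\eps=\eps^{2m}(\eps^2+|x|^2)^{-\frac{n+2m}2}$, $\eps>0$. Moreover,
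$\Phi*F_\eps=C(\eps^2+|x|^2)^{\frac{2m-n}2}$. See \cite{Lieb}.
\end{description}

For $a>0$ the operator $A^{-a}$ has the kernel
$G_a=\frac1{\Gamma(a)}\int_0^\infty t^{a-1}p_t\,dt$. In particular,
\begin{equation}\label{H}
G_m(x,y)=\Phi(x-y)-H(x,y),\qquad H=\frac1{\Gamma(m)}\int\limits_0^\infty t^{m-1}q_t\,dt,
\end{equation}
and $H$ is continuous in $\Omega\times\Omega$ by (\ref{q}). (This representation is also used
in \cite{LW}, where the analogue for $H$ of our lower bound for $\K$ can be found.) Further,
\begin{equation}\label{G}
\G:=(A^m-\lambda A^s)^{-1}=\sum_{k\ge0}\lambda^kA^{-a_k}=\int\limits_0^\infty w(t)e^{-tA}\,dt,
\qquad w(t)=\sum_{k\ge0}\frac{\lambda^kt^{a_k-1}}{\Gamma(a_k)}\,.
\end{equation}
Since $w(t)\le Ct^{m-1}$ for $t\le1$ and $\int_0^\infty w(t)e^{-\lambda_1t}dt<\infty$, the
kernel of $\G$ satisfies
\begin{equation}\label{Gest}
0<\G(x,y)\le C|x-y|^{2m-n}.
\end{equation}
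By duality,
\begin{equation}\label{dual}
\frac1{{\cal S}^\Omega_\lambda}=\sup_{0\ne f\in L_{2_*}(\Omega)}\frac{(\G f,f)}{\|f\|_{2_*}^2}\,.
\end{equation}
A minimizer $u$ gives the maximizer $|u|^{\sigma-1}u$, and a maximizer $f$ gives the minimizer
$\G f$. As the kernel is positive, maximizers do not change sign. Thus every ground state of
(\ref{eq1}) is, up to sign, a positive solution.

\begin{Lemma}\label{L:reg}
Let $u$ be a positive solution of (\ref{eq1}) and $f=u^\sigma$. Then
$u\in{\cal C}(\overline\Omega)$, $u>0$ in $\Omega$, and $u,f\in H^1_0(\Omega)$.
\end{Lemma}

\proof
We use the splitting of Brezis and Kato \cite{BK}. For $L>0$ put
$W=u^{\sigma-1}\chi_{\{u>L\}}\in L_{n/2m}(\Omega)$. Then
$$
u=\G f=\G(Wu)+\G(f\chi_{\{u\le L\}}),
$$
and the last term is bounded. Let $\mstar\le r<\infty$. By (\ref{Gest}) and the H\"older and
Hardy--Littlewood--Sobolev inequalities, the map $v\mapsto\G(Wv)$ has norm at most
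$C(r)\|W\|_{n/2m}$ in $L_r$. For large $L$ it is a contraction both in $L_r$ and in
$L_\mstar$, so $u\in L_r$. As $r$ is arbitrary, $u=\G f$ is bounded. Now the integral
$u=\int_0^\infty w(t)e^{-tA}f\,dt$ converges in ${\cal C}(\overline\Omega)$ and is positive in
$\Omega$.

For $0\le\beta\le1$ one has ${\rm Dom}(Q^N_{\beta,\Omega})=\widetilde H^\beta(\Omega)$, see
\cite[Lemma 1]{FL}, and this space is preserved by composition with Lipschitz functions
vanishing at zero. Thus $u\in{\rm Dom}(Q^N_{\beta,\Omega})$ implies
$f\in{\rm Dom}(Q^N_{\beta,\Omega})$, and then $u=\G f\in{\rm Dom}(Q^N_{\beta+2m,\Omega})$.
After finitely many steps we reach $\beta=1$.
\QED

For the rest of this section let $\Omega$ be strictly star-shaped. Put
$$
{\cal D}=x\cdot\nabla_x+y\cdot\nabla_y+2t\partial_t+n,\qquad
b_t(x,y)=-{\cal D}p_t(x,y)={\cal D}q_t(x,y);
$$
the last equality holds because ${\cal D}[g_t(x-y)]=0$. The kernel $b_t$ is symmetric. For
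fixed $y\in\Omega$ it is smooth in $\overline\Omega\times[0,\infty)$, solves the heat equation
and vanishes at $t=0$. At $z\in\partial\Omega$ it equals $(z\cdot{\bf n})\,\Pi_t(y,z)$, where
$\Pi_t(y,z)=-\partial_{{\bf n}(z)}p_t(y,z)\ge0$ is the Poisson kernel of the heat equation.
This gives the Hadamard-type formula
\begin{equation}\label{Had}
b_t(x,y)=\int\limits_0^t\!\int\limits_{\partial\Omega}
\Pi_{t-\tau}(x,z)\,\Pi_\tau(y,z)\,(z\cdot{\bf n})\,dS(z)\,d\tau\ \ge0 .
\end{equation}
For $a>0$ and $f\ge0$ we define
$$
\B_a[f]=\frac1{\Gamma(a)}\int\limits_0^\infty t^{a-1}
\iint\limits_{\Omega\times\Omega}b_t(x,y)f(x)f(y)\,dxdy\,dt .
$$
For $m<1$ and $s=0$ a Pohozaev identity can be derived from the extension problem, see
\cite{BCPS}. The following version holds for all orders.

\begin{Lemma}\label{L:Poh}
Let $u$ be a positive solution of (\ref{eq1}) and $f=u^\sigma$. Then
\begin{gather}
\label{Ba}
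\B_a[f]=(2a-n)(A^{-a}f,f)+2\big(\div(xf),A^{-a}f\big),\qquad a>0;\\
\label{Poh}
\sum_{k\ge0}\lambda^k\B_{a_k}[f]=2\alpha\sum_{k\ge1}k\lambda^k(A^{-a_k}f,f).
\end{gather}
\end{Lemma}

\proof
Since $f\in H^1_0(\Omega)$, integration by parts gives
$$
\iint\limits_{\Omega\times\Omega}b_t(x,y)f(x)f(y)\,dxdy
=2\big(\div(xf),e^{-tA}f\big)-(2t\partial_t+n)(e^{-tA}f,f).
$$
Multiplying by $t^{a-1}/\Gamma(a)$ and integrating in $t$ we get (\ref{Ba}). By (\ref{G}),
\begin{multline*}
2\sum_{k\ge0}\lambda^k\big(\div(xf),A^{-a_k}f\big)=2\big(\div(xf),u\big)
=-2\int\limits_\Omega u^\sigma\,x\cdot\nabla u\,dx\\
=(n-2m)(u,f)=(n-2m)\sum_{k\ge0}\lambda^k(A^{-a_k}f,f).
\end{multline*}
Now sum (\ref{Ba}) over $a=a_k$ with weights $\lambda^k$. All series converge, as
$\lambda<\Lambda_1$, and $2a_k-2m=2k\alpha$. This gives (\ref{Poh}).
\QED

\section{The Brezis--Nirenberg threshold in a ball}\label{S:ball}

In this section $\Omega=B_1$. Let $z_1<z_2<\dots$ be the positive zeros of the Bessel function
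$J_\nu$, and let $\psi(z)=\Gamma(\nu+1)(2/z)^\nu J_\nu(z)$. This function is the mean of
$\cos(z\xi_1)$ over $|\xi|=1$, so $|\psi|\le\psi(0)=1$. The radial eigenfunctions of $A$ are
$\psi_j(r)=\psi(z_jr)$, $r=|x|$, with eigenvalues $z_j^2$. In particular,
$\Lambda_1=z_1^{2\alpha}$. Put
$$
\gamma_j=\frac1{\|\psi_j\|_2^2}=\frac{4z_j^{n-2}}{(4\pi)^{n/2}\,\Gamma(\frac n2)\,J_{n/2}(z_j)^2}\,.
$$
Then $p_t(0,0)=\sum_j\gamma_je^{-z_j^2t}$, and $G_a(0,0)=\sum_j\gamma_jz_j^{-2a}$ is finite for
$a>\frac n2$. The function
$$
P(\lambda)=\sum_{k\ge1}\lambda^kG_{a_k}(0,0)
$$
increases continuously from $0$ to $\infty$ on $(0,\Lambda_1)$. We define
$\lambda_*=\lambda_*(n,m,s)$ as the only root in this interval of $P(\lambda)=H(0,0)$, that
is, of
\begin{equation}\label{threshold}
\sum_{j\ge1}\frac{\lambda\,\gamma_j}{z_j^{2m}\big(z_j^{2(m-s)}-\lambda\big)}
=\frac1{\Gamma(m)}\int\limits_0^\infty t^{m-1}
\Big((4\pi t)^{-n/2}-\sum_{j\ge1}\gamma_je^{-z_j^2t}\Big)dt .
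\end{equation}
Thus $\lambda_*$ is the value at which the regular part of $\G$ vanishes at the center, as the
results of \cite{BN,Dr,DK} suggest. For $n=3$, $m=1$, $s=0$ equation (\ref{threshold}) reads
$\frac1{4\pi}(1-\sqrt\lambda\cot\sqrt\lambda)=\frac1{4\pi}$, and $\lambda_*=\frac{\pi^2}4$.

\begin{Theorem}\label{T:ball}
Let $s<2m-\frac n2$ and $\Omega=B_1$.

i) If $\lambda_*<\lambda<\Lambda_1$, then (\ref{eq1}) has a positive ground state.

ii) If $0<\lambda\le\lambda_*$ or $\lambda\ge\Lambda_1$, then (\ref{eq1}) has no positive
solution.
\end{Theorem}

To prove $ii)$ we shall bound the two sides of (\ref{Poh}), in opposite directions, by
multiples of the same form of rank one. This takes three lemmas.

\begin{Lemma}\label{L:sym}
Let $u$ be a positive solution of (\ref{eq1}) and $f=u^\sigma$. Then $f$ is radial, and
$e^{-tA}f$ is radially decreasing for every $t>0$.
\end{Lemma}

\proof
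We use moving planes in integral form, cf. \cite{CLO}. Fix a unit vector $e$. For
$\mu\in(0,1)$ let $\Sigma_\mu=\{x\in B_1: x\cdot e>\mu\}$, let $A_\mu$ be the Dirichlet
Laplacian in $\Sigma_\mu$, and let the superscript $\mu$ denote composition with the reflection
in the plane $x\cdot e=\mu$. Put $v=e^{-tA}f$. The function $v^\mu-v$ solves the heat equation
in $\Sigma_\mu$. It vanishes on the flat part of $\partial\Sigma_\mu$ and is positive on the
rest. Hence
\begin{equation}\label{planes}
v^\mu-v>e^{-tA_\mu}(f^\mu-f)\quad\text{in }\Sigma_\mu,\quad t>0.
\end{equation}
Let $N_\mu=\{x\in\Sigma_\mu: u>u^\mu\}$. The kernel of $e^{-tA_\mu}$ lies between $0$ and
$p_t$. We integrate (\ref{planes}) against $w(t)\,dt$ and use (\ref{Gest}) and the boundedness
of $u$. For $x\in\Sigma_\mu$ this gives
$$
(u-u^\mu)(x)<\int\limits_{N_\mu}\G(x,y)(f-f^\mu)(y)\,dy\le
C|N_\mu|^{\frac{2m}n}\sup_{\Sigma_\mu}\,(u-u^\mu)_+ .
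$$
So there is $\delta>0$ such that for every $\mu$ either $|N_\mu|\ge\delta$, or
$N_\mu=\emptyset$ and $u<u^\mu$ in $\Sigma_\mu$.

Consider the set of $\mu\in(0,1)$ with $N_\mu=\emptyset$. It contains all $\mu$ close to $1$,
and it is closed in $(0,1)$ since $u$ is continuous. It is also open, because the strict
inequality $u<u^\mu$ in $\Sigma_\mu$ implies $|N_{\mu'}|\to0$ as $\mu'\to\mu$. Hence it is the
whole interval. Letting $\mu\to0$ and varying $e$, we see that $u$ is radial. Finally,
(\ref{planes}) now gives $v^\mu>v$ in $\Sigma_\mu$ for all $\mu$, so $v$ is radially
decreasing.
\QED

In the next two lemmas $\omega(r)=r^{n-1}\psi_1(r)^2$.

\begin{Lemma}\label{L:b}
For $r,\rho\in[0,1)$ let $\overline b_t(r,\rho)$ be the mean of $b_t(x,y)$ over $|x|=r$,
$|y|=\rho$. Then
\begin{equation}\label{b1}
\overline b_t(r,\rho)\ge b_t(0,0)\,\psi_1(r)\,\psi_1(\rho),\qquad t>0.
\end{equation}
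If $m<1$, then also
\begin{equation}\label{b2}
\int\limits_0^\infty t^{m-1}\,\overline b_t(r,\rho)\,dt\ge
\int\limits_0^\infty t^{m-1}\,b_t(0,0)\,dt .
\end{equation}
\end{Lemma}

\proof
Fix $\rho$. The function $v(x,t)=\overline b_t(|x|,\rho)$ is a nonnegative radial solution of
the heat equation, smooth in $\overline B_1\times[0,\infty)$, and $v|_{t=0}=0$. Put
$$
Y=\omega\,\partial_r(v/\psi_1)=r^{n-1}(\psi_1\,\partial_rv-\psi_1'\,v).
$$
The equations for $v$ and $\psi_1$ give $\partial_rY=\omega\,(\partial_t+z_1^2)(v/\psi_1)$.
Therefore
$$
\partial_tY+z_1^2Y=\omega\,\partial_r\big(\omega^{-1}\partial_rY\big),\qquad 0<r<1 .
$$
The function $Y$ is continuous on $[0,1]\times[0,T]$ for each $T$. It vanishes for $t=0$ and
for $r=0$, while $Y(1,t)=-\psi_1'(1)v(1,t)\ge0$. At a point of negative minimum the left-hand
side of the equation would be negative and the right-hand side nonnegative. Hence $Y\ge0$, and
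$v/\psi_1$ is nondecreasing in $r$. So
$\overline b_t(r,\rho)\ge\psi_1(r)\,\overline b_t(0,\rho)$. By symmetry
$\overline b_t(0,\rho)\ge\psi_1(\rho)\,b_t(0,0)$, and (\ref{b1}) follows.

For $\tau>0$ the radial function $\widehat v=\int_0^\infty e^{-\tau t}v\,dt$ satisfies
$\Delta\widehat v=\tau\widehat v\ge0$, so $\widehat v\ge\widehat v(0)$. Applying this in both
variables we get (\ref{b2}) with $e^{-\tau t}$ in place of $t^{m-1}$. It remains to use the
formula $\Gamma(1-m)\,t^{m-1}=\int_0^\infty\tau^{-m}e^{-\tau t}d\tau$, valid for $m<1$.
\QED

\begin{Lemma}\label{L:Bessel}
If $n\ge3$, then $|\psi_j|\le\psi_1$ on $[0,1]$ for all $j$.
\end{Lemma}

\proof
We follow Sonin's method, see \cite[\S7.31]{Sz}. Let $j\ge2$ and $\kappa=z_j^2-z_1^2>0$. The
function $y=\psi_j/\psi_1$ is smooth on $[0,1]$ and solves
$y''+\frac{\omega'}\omega y'+\kappa y=0$. Since $\omega'/\omega$ is unbounded at both
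endpoints, $y'(0)=y'(1)=0$.

The function $\zeta=\sqrt\omega$ is positive on $(0,1)$, vanishes at the endpoints and solves
$$
\zeta''=\Big(\frac{(n-1)(n-3)}{4r^2}-z_1^2\Big)\zeta .
$$
So it is convex on a (possibly empty) interval starting at $0$ and concave afterwards. Thus
$\omega$ first increases and then decreases. Since
$$
\big(y^2+\kappa^{-1}y'^2\big)'=-2\kappa^{-1}\,\frac{\omega'}\omega\,y'^2,
$$
the function $y^2+\kappa^{-1}y'^2$ is maximal at an endpoint. Hence
$y^2\le\max\{1,y(1)^2\}$, where $y(1)=\frac{z_j\psi'(z_j)}{z_1\psi'(z_1)}$.

Finally, the equation $\psi''+\frac{n-1}z\psi'+\psi=0$ yields
$$
\big(z^2(\psi'^2+\psi^2)+2z\psi\psi'+(n-2)\psi^2\big)'=-2(n-3)\,z\,\psi'^2\le0 .
$$
Comparing the values at $z_1$ and $z_j$ we obtain $|y(1)|\le1$.
\QED

\noindent{\bf Proof of Theorem \ref{T:ball}.} We start with $ii)$. Let $u$ be a positive
solution, so that $\lambda<\Lambda_1$, and let $f=u^\sigma$. We have to show that
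$P(\lambda)>H(0,0)$.

We have $b_t(0,0)=(2t\partial_t+n)q_t(0,0)=-(2t\partial_t+n)p_t(0,0)$. Integrating by parts,
with the first expression for $a=m$ and the second one for $a>\frac n2$, we find
\begin{equation}\label{b00}
\frac1{\Gamma(a)}\int\limits_0^\infty t^{a-1}b_t(0,0)\,dt=
\begin{cases}(n-2m)\,H(0,0)&\text{if }a=m,\\ (2a-n)\,G_a(0,0)&\text{if }a>\frac n2 .\end{cases}
\end{equation}
By Lemma \ref{L:sym} the function $f$ is radial. So $b_t$ can be replaced by $\overline b_t$ in
the definition of $\B_a[f]$, and
\begin{equation}\label{series}
(A^{-a}f,f)=\sum\nolimits_j\gamma_jz_j^{-2a}(f,\psi_j)^2 .
\end{equation}

Let $n\ge3$ and $\theta=(f,\psi_1)^2>0$. For $j\ge2$ the function $\psi_j$ changes sign, so
Lemma \ref{L:Bessel} gives $(f,\psi_j)^2<(f,|\psi_j|)^2\le\theta$. Hence
$(A^{-a_k}f,f)<\theta\,G_{a_k}(0,0)$ for $k\ge1$. We use this on the right-hand side of
(\ref{Poh}), and (\ref{b1}), (\ref{b00}) on the left-hand side. After division by $\theta$ we
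arrive at
$$
(n-2m)H(0,0)+\sum_{k\ge1}(2a_k-n)\lambda^kG_{a_k}(0,0)<
\sum_{k\ge1}2k\alpha\,\lambda^kG_{a_k}(0,0).
$$
Both series converge, since $G_{a_k}(0,0)\le\Lambda_1^{1-k}G_{a_1}(0,0)$. As
$2k\alpha-(2a_k-n)=n-2m$, this means $H(0,0)<P(\lambda)$.

Let $n\le2$, so that $m<1$. By Lemma \ref{L:sym},
$(\div(xf),e^{-tA}f)=-(f,x\cdot\nabla e^{-tA}f)\ge0$. Hence the last term in (\ref{Ba}) is
nonnegative, and $\B_{a_k}[f]\ge(2a_k-n)(A^{-a_k}f,f)$. We insert this in (\ref{Poh}) for
$k\ge1$. Using also (\ref{b2}), (\ref{b00}), (\ref{series}) and $|(f,\psi_j)|<\|f\|_1$, we get
$$
H(0,0)\,\|f\|_1^2\le\frac{\B_m[f]}{n-2m}\le\sum_{k\ge1}\lambda^k(A^{-a_k}f,f)
<P(\lambda)\,\|f\|_1^2 .
$$
This proves $ii)$.
\medskip

To prove $i)$, let $f_\eps=F_\eps\chi_{B_{1/2}}$, with $F_\eps$ from {\bf (B)}. Then
$$
(\Phi*f_\eps,f_\eps)\ge(\Phi*F_\eps,F_\eps)-2(\Phi*F_\eps,F_\eps-f_\eps)
\ge\Sm^{-1}\|f_\eps\|_{2_*}^2-C\eps^{2m}.
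$$
By (\ref{H}) and (\ref{G}),
$$
\G(x,y)-\Phi(x-y)=-H(x,y)+\int\limits_0^\infty\Big(w(t)-\frac{t^{m-1}}{\Gamma(m)}\Big)p_t(x,y)\,dt .
$$
The integrand is $O(t^{a_1-1-n/2})$ as $t\to0$, and $a_1>\frac n2$. So this function is
continuous in $B_1\times B_1$. Its value at $(0,0)$ is $P(\lambda)-H(0,0)>0$. As $\eps\to0$,
the measures $f_\eps\,dx$ converge weakly to the mass $M=\int_{\R^n}F_1\,dx$ placed at the
origin. Therefore
$$
(\G f_\eps,f_\eps)\ge\Sm^{-1}\|f_\eps\|_{2_*}^2+M^2\big(P(\lambda)-H(0,0)\big)+o(1).
$$
By (\ref{dual}), $0<{\cal S}^{B_1}_\lambda<\Sm$, and {\bf (A)} provides a ground state.
\QED

\section{Critical dimensions in general domains}\label{S:crit}

We return to an arbitrary smooth bounded domain.

\begin{Theorem}\label{T:crit}
Let $s<2m-\frac n2$, and define $R$ by $|B_R|=|\Omega|$.

i) For every $u\in{\rm Dom}(Q^N_{m,\Omega})$, $u\ne0$,
\begin{equation}\label{rem1}
Q^N_{m,\Omega}[u]>\Sm\|u\|_\mstar^2+\frac{\lambda_*}{R^{2(m-s)}}\,Q^N_{s,\Omega}[u].
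\end{equation}
If $\Omega$ is a ball, $\lambda_*$ cannot be replaced by a larger number. Equation (\ref{eq1})
has no ground state for $0<\lambda\le\lambda_*R^{-2(m-s)}$.

ii) If $\lambda>0$ is small enough, then for every $u\in{\rm Dom}(Q^N_{m,\Omega})$, $u\ne0$,
\begin{equation}\label{rem2}
Q^N_{m,\Omega}[u]>\Sm\|u\|_\mstar^2+\lambda\,\||x|^{-s}u\|_2^2,
\end{equation}
and equation (\ref{eq2}) has no ground state.

iii) If $\Omega$ is strictly star-shaped and $\lambda>0$ is small enough, then (\ref{eq1}) has
no positive solution.
\end{Theorem}

\noindent{\bf Proof of $i)$.} By scaling we can take $R=1$. Let $\lambda=\lambda_*$. By the
Faber--Krahn inequality $\lambda<\Lambda_1$ in $\Omega$ as well, so the operator (\ref{G}) is
defined in both domains; we denote it by $\G_\Omega$ and $\G_{B_1}$. By Theorem \ref{T:ball}
and {\bf (A)}, ${\cal S}^{B_1}_\lambda$ equals $\Sm$ and is not attained. Hence the supremum in
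(\ref{dual}) for $B_1$ is not attained either.

Let $f^*$ be the symmetric decreasing rearrangement of $|f|$. A classical consequence of the
Brascamp--Lieb--Luttinger inequality \cite{BLL} is that $(e^{-tA}f,f)$ does not decrease when
$\Omega$ and $f$ are replaced by $B_1$ and $f^*$. Since $w>0$ in (\ref{G}), we obtain
$$
(\G_\Omega f,f)\le(\G_{B_1}f^*,f^*)<\Sm^{-1}\|f\|_{2_*}^2,\qquad f\ne0 .
$$
By (\ref{dual}) and {\bf (A)}, ${\cal S}^\Omega_\lambda$ equals $\Sm$ and is not attained. This
is (\ref{rem1}). Together with {\bf (A)} it excludes ground states for $\lambda\le\lambda_*$.
The constant is sharp in $B_1$, because ${\cal S}^{B_1}_\lambda<\Sm$ for $\lambda>\lambda_*$.
\medskip

\noindent{\bf Proof of $ii)$.} The idea of gaining a remainder from the regular part of the
Green function goes back to Brezis and Lieb \cite{BL}. For large $t$ we have
$q_t\ge\frac12(4\pi t)^{-n/2}$ in $\Omega\times\Omega$, so $h:=\inf H>0$. By (\ref{H}) and
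{\bf (B)},
$$
(A^{-m}f,f)\le(A^{-m}|f|,|f|)\le\Sm^{-1}\|f\|_{2_*}^2-h\|f\|_1^2,\qquad f\in L_{2_*}(\Omega).
$$
Given $u\ne0$, choose $f$ with $\|f\|_{2_*}=\Sm\|u\|_\mstar$ and $(u,f)=\Sm\|u\|_\mstar^2$.
Put $\phi=\lambda|x|^{-2s}u\in L_{2_*}(\Omega)$ and $J=\||x|^{-s}u\|_2$. Since
$2(n-2m)+2s<n$, the integral $\int_\Omega|x-y|^{4m-2n}|y|^{-2s}dy$ is bounded in $x$. The
Cauchy--Schwarz inequality then gives $\|A^{-m}\phi\|_\infty+\|\phi\|_1\le C\lambda J$.
Therefore
\begin{align*}
Q^N_{m,\Omega}[u]&\ge2(u,f+\phi)-\big(A^{-m}(f+\phi),f+\phi\big)\\
&\ge\Sm\|u\|_\mstar^2+2\lambda J^2+h\|f\|_1^2-C\lambda J\|f\|_1-C\lambda^2J^2\\
&\ge\Sm\|u\|_\mstar^2+(2\lambda-C\lambda^2)J^2,
\end{align*}
with $C$ independent of $u$ and $\lambda$. For small $\lambda$ this proves (\ref{rem2}). By
{\bf (A)}, there is no ground state.
\medskip

\noindent{\bf Proof of $iii)$.} For $n=1$ the domain is an interval and Theorem \ref{T:ball}
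applies. Let $n\ge2$. We use the heat kernel bounds of Davies and Zhang (\cite{Da,Zh}; see also
\cite{So} for $n=2$): for every $T>0$ there is $C$ such that for $0<t\le T$
\begin{equation}\label{DZ}
C^{-1}e^{-\frac{C|x-y|^2}t}\le
\frac{t^{n/2}\,p_t(x,y)}{\min\{1,\,d(x)d(y)/t\}}\le Ce^{-\frac{|x-y|^2}{Ct}} .
\end{equation}
Fix $x,y\in\Omega$ and put $\ell^2=|x-y|^2+d(x)d(y)$. Then
$d(x)\le2\ell\le4\,{\rm diam}\,\Omega$. For $t\ge1$ the semigroup property and (\ref{DZ}) give
$p_t(x,y)\le Ce^{-\lambda_1t}d(x)d(y)$. For $t\le1$ the upper bound in (\ref{DZ}) gives
$p_t(x,y)\le Ct^{-n/2}d(x)d(y)\ell^{-2}$. Since $a_1>\frac n2$, it follows that
\begin{equation}\label{upper}
G_{a_1}(x,y)\le C\,d(x)d(y)\,\ell^{-2}.
\end{equation}

The set $E=\{z\in\partial\Omega:|z-x|\le3\ell\}$ has surface measure at least
$C^{-1}\ell^{n-1}$. For $z\in E$ and $\ell^2\le\tau\le2\ell^2$ the lower bound in (\ref{DZ})
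yields
$$
\Pi_\tau(x,z)\ge C^{-1}d(x)\,\ell^{-n-2},\qquad \Pi_\tau(y,z)\ge C^{-1}d(y)\,\ell^{-n-2}.
$$
In (\ref{Had}) we keep only $z\in E$ and $\tau,\,t-\tau\in[\ell^2,2\ell^2]$. This gives
$$
\int\limits_0^\infty t^{m-1}b_t(x,y)\,dt\ge C^{-1}d(x)d(y)\,\ell^{2m-n-3}\ge C^{-1}G_{a_1}(x,y).
$$
The last step uses (\ref{upper}), the boundedness of $\ell$, and $2m-n-3<-2$. Hence
$(A^{-a_1}f,f)\le C\B_m[f]$ for all $f\ge0$, with $C$ independent of $\lambda$.

Now let $u$ be a positive solution and $f=u^\sigma$. Since
$(A^{-a_k}f,f)\le\Lambda_1^{1-k}(A^{-a_1}f,f)$ for $k\ge1$, identity (\ref{Poh}) implies
$$
0<(A^{-a_1}f,f)\le C\B_m[f]\le\frac{2C\alpha\lambda}{(1-\lambda/\Lambda_1)^2}\,(A^{-a_1}f,f).
$$
This is impossible for small $\lambda$.
\QED

For $s=0$ equations (\ref{eq1}) and (\ref{eq2}) coincide, and all the results apply to both.
For (\ref{eq2}) with $s>0$ we have shown that the threshold for ground states is positive, but
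we have not computed it.

\end{document}
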